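\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\RN}{\mathbb R^{d+1}_+}
\newcommand{\B}{\mathscr B}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Strichartz estimates with boundary interactions]{A short proof of the Strichartz estimates for Schr\"odinger equations with boundary interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Garofalo and Staffilani for the Schr\"odinger equation in a half-space with a Bessel operator and nonzero Neumann data. After a Hankel transform, the height above the boundary enters the free evolution only as a multiplier. One estimate on the boundary therefore controls the free evolution at every height, gives the continuity of its traces, and bounds the mass produced by the Neumann datum. The ranges $0\le a<1$ and $-1<a<0$ are covered by the same argument. The Duhamel formula follows from Green's identity, and the well-posedness theorems for the nonlinear boundary condition follow from one contraction.
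\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $-1<a<1$, and write $\B=\p_{zz}+\frac az\p_z$. This note concerns the following problem in $\RN=\Rd_x\times\R^+_z$:
\begin{equation}\label{lin}
\begin{cases}
\p_tU-i(\Delta_xU+\B U)=F,\\
\lim_{z\to0^+}z^a\p_zU=\Phi,\\
U|_{t=0}=u_0.
\end{cases}
\end{equation}
We also consider its nonlinear version, in which $\mu\in\C$, $p>1$ and
\begin{equation}\label{nonlin}
\Phi=-\mu|u|^{p-1}u,\qquad u=U|_{z=0}.
\end{equation}

Garofalo and Staffilani \cite[Theorems 2.4 and 2.5]{GS2} proved Strichartz estimates for \eqref{lin} that are uniform in the height $z$. For $a<0$ these involve a weight and two time exponents. Their proof obtains a Duhamel formula by removing a cutoff in oscillatory integrals. It then runs a $TT^\star$ argument in the bulk for each sign of $a$, the second one in weighted sum and intersection spaces. The boundary term requires a further argument, and the existence of traces requires two more.

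We prove the same estimates, for the same exponents, from two observations.
\begin{itemize}
\item[(i)] Let $G(z\la)$ be the kernel of the Hankel transform. Up to a constant, the free solution at height $z$ is the boundary value of the free solution whose datum has been multiplied by $G(z\la)$ on the Hankel side. For $a\ge0$ this multiplier is bounded and continuous in $z$. The estimate at height $z$ and the existence of traces thus follow from the estimate at $z=0$.
\item[(ii)] For $a<0$ we have $G(w)=(1+|w|^{-a/2})m(w)$ with $m$ bounded. The factor $\la^{-a/2}$ changes the spectral measure $\la^ad\la$ into that of the case $a=0$. The estimate for $a<0$ is therefore the sum of two unweighted estimates, with parameters $a$ and $0$.
\end{itemize}
No duality in the variable $z$, convolution inequality in sum spaces, or separate trace theorem is needed. The only results we quote are the classical ones listed in Section \ref{S:prep}.

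\subsection{Motivation and references}
Problem \eqref{lin}, \eqref{nonlin} is the extension problem for a nonlinear equation driven by $(\p_t-i\Delta_x)^{(1-a)/2}$, see \cite{GS3}. The Bessel evolution on the half-line was studied in \cite{GS1}. For $a=0$, nonlinear Neumann conditions were treated in \cite{BO,OST}, and Strichartz estimates with boundary data in \cite{Au}. Viewing boundary data as a source on the boundary is the method of \cite{CK,Ho}.

Lemma \ref{L:A} below is the classical argument of Ginibre and Velo \cite{GV}, and the retarded terms are estimated with it much as in \cite{GS2}. Lemma \ref{L:E} is a $TT^\star$ computation of the type in \cite{Str,GV}. It is a Hankel-side form of the boundary mass estimate in \cite[Section 7]{GS2}, where a Gaussian regularization is also used. The dual estimate at $z=0$ appears in \cite[Section 9]{GS3}. Observation (i) has a model in the local smoothing estimate of Kenig, Ponce and Vega \cite{KPV}, where the position enters through a unimodular multiplier. What we add is the reduction of the homogeneous bulk estimates and their traces to that boundary estimate, by (i) and (ii), and a direct derivation of the Duhamel formula.

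\section{Description of the work and statement of the results}

We suppress the variable $x$, so that $U(z,t)$ is a function on $\Rd$, and we put $S(t)=e^{it\Delta_x}$. We write $L^2_\alpha=L^2(\RN,z^\alpha dx\,dz)$ and $L^1_{a,z}=L^1(\R^+,z^adz)$. The symbols $L^{q_1+q_2}$ and $L^{q_1\cap q_2}$ stand for $L^{q_1}+L^{q_2}$ and $L^{q_1}\cap L^{q_2}$. For a Banach space $Y$, $C^b_zY$ is the space of bounded continuous maps $[0,\infty)\to Y$, with the supremum norm. Schwartz functions on a half-space are restrictions of Schwartz functions.

\subsection{The Duhamel formula}
Let $\nu=\frac{a-1}2$ and $G(w)=w^{-\nu}J_\nu(w)$, an even entire function. For $z,\zeta\ge0$ and $t\ne0$ with $\Im t\le0$, set
\begin{equation}\label{Sa}
S_a(z,\zeta,t)=(2it)^{-\frac{a+1}2}\,e^{i\frac{z^2+\zeta^2}{4t}}\,G\Big(\frac{z\zeta}{2t}\Big),
\end{equation}
with the principal branch of the power.

When $\Phi=0$, the mild solution of \eqref{lin} is the one given by Duhamel's principle for the Neumann group \eqref{group}. The general case is reduced to this one, as in \cite[Section 5]{GS2}. Fix $h\in C_0^\infty[0,\infty)$ equal to $1$ near $0$, and let $\ell(z)=\frac{z^{1-a}}{1-a}h(z)$, so that $z^a\ell'=1$ near $0$. For Schwartz data, the \emph{mild solution} of \eqref{lin} is $U=\ell\Phi+U_1$, where $U_1$ is the mild solution with zero Neumann datum, initial value $u_0-\ell\Phi(0)$, and source
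\begin{equation}\label{F1}
F_1=F-\ell\,(\p_t-i\Delta_x)\Phi+i(\B\ell)\,\Phi .
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{GS2}}]\label{T:U}
For Schwartz data the mild solution does not depend on $h$. It equals $\mathbb T^\star_a(u_0)+\mathbb D_a(F)+\Theta^\star_a(\Phi)$, where
\begin{align*}
\mathbb T^\star_a(u_0)(z,t)&=\int_0^\infty S_a(z,\zeta,t)\,S(t)u_0(\zeta)\,\zeta^ad\zeta,\\
\mathbb D_a(F)(z,t)&=\int_0^\infty\!\!\int_0^tS_a(z,\zeta,t-s)\,S(t-s)F(\zeta,s)\,ds\,\zeta^ad\zeta,\\
\Theta^\star_a(\Phi)(z,t)&=-i\int_0^tS_a(z,0,t-s)\,S(t-s)\Phi(s)\,ds .
\end{align*}
\end{theorem}

\subsection{Admissible exponents}
Put
\[
\kappa=\max\{0,-\tfrac a2\},\qquad a_+=a+2\kappa=\max\{a,0\},\qquad k(z)=\min\{1,z^{-\kappa}\},
\]
with the convention that every zeroth power equals $1$. Given $r\ge2$ and $\alpha\in\{a,a_+\}$, define $q_\alpha$ by
\begin{equation}\label{adm}
\frac2{q_\alpha}+\frac dr=\frac{d+\alpha+1}2,
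\end{equation}
and write $q=q_{a_+}$ and $q_\infty=q_a$. We always assume $q>2$. This means $r<\frac{2d}{d+a_+-1}$, read as $r<\infty$ if the denominator vanishes, and it is exactly the range of \cite[Theorems 2.4 and 2.5]{GS2}. Then $2<q\le q_\infty<\infty$ and $\frac1q-\frac1{q_\infty}=\frac\kappa2$. We abbreviate
\[
Y_\alpha=L^{q_\alpha}_tL^r_x,\qquad Y'_\alpha=L^{q'_\alpha}_tL^{r'}_x .
\]

\subsection{Strichartz estimates}

\begin{theorem}\label{T:main}
Let $-1<a<1$, $r\ge2$ and $q>2$. There is $C=C(d,a,r)$ such that, for Schwartz data, the mild solution of \eqref{lin} satisfies
\begin{align}
\|U\|_{L^\infty_tL^2_a}&\le C\Big[\|u_0\|_{L^2_a}+\|F\|_{L^1_tL^2_a}+\|\Phi\|_{L^{q'_\infty}_tL^{r'}_x}\Big],\label{main1}\\
\|kU\|_{L^\infty_zL^{q+q_\infty}_tL^r_x}&\le C\Big[\|u_0\|_{L^2_a}+\|k^{-1}F\|_{L^1_{a,z}L^{q'\cap q'_\infty}_tL^{r'}_x}+\|\Phi\|_{L^{q'_\infty}_tL^{r'}_x}\Big].\label{main2}
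\end{align}
Moreover, $U\in C(\R,L^2_a)$ and $kU\in C^b_zL^{q+q_\infty}_tL^r_x$.
\end{theorem}

For $a\ge0$ we have $k=1$ and $q=q_\infty$, and the estimates are those of \cite[Theorem 2.4]{GS2}. For $a<0$ they are those of \cite[Theorem 2.5]{GS2}. The last assertion is the existence of traces, see \cite[Section 8]{GS2}. Test functions are dense in the spaces of data, since all their exponents are finite. Hence the solution map and the theorem extend by continuity to all data for which the right-hand sides are finite.

\subsection{Well-posedness in the nonlinear problem}
Let
\[
1<p\le p_c=1+\frac{2(1-a_+)}{d+a_++1},\qquad r=p+1 .
\]
By \eqref{adm} we have $q\ge r>2$, with $q=r$ only for $p=p_c$. Thus
\[
\delta=\frac1{q'_\infty}-\frac pq=\frac\kappa2+1-\frac rq\ge0,
\]
and $\delta=0$ exactly when $a\ge0$ and $p=p_c$.

Let $I\ni0$ be a compact interval; if $\delta=0$ we also allow $I=\R$. A subscript $I$ restricts a time norm to $I$. Let $\X_I$ be the Banach space of the $U\in C(I,L^2_a)$ with $kU\in C^b_zL^q_IL^r_x$ and
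\[
\|U\|_{\X_I}=\|U\|_{L^\infty_IL^2_a}+\|kU\|_{L^\infty_zL^q_IL^r_x}<\infty .
\]
We call $U\in\X_I$ a mild solution of \eqref{lin}, \eqref{nonlin} if it agrees on $I$ with the linear solution whose Neumann datum is \eqref{nonlin}. Here $F$ and $\Phi$ are extended by zero outside $I$. Assume that
\[
\N=\|u_0\|_{L^2_a}+\|F\|_{L^1_IL^2_a}+\|k^{-1}F\|_{L^1_{a,z}L^{q'\cap q'_\infty}_IL^{r'}_x}<\infty .
\]

\begin{theorem}\label{T:well}
There are $C_0,c>0$, depending only on $d,a,p$, such that the following holds with $C_I=C_0\max\{1,|I|^{\kappa/2}\}$.
\begin{itemize}
\item[(1)] If $|\mu|\,|I|^\delta C_I^p\,\N^{p-1}\le c$, there is a mild solution with $\|U\|_{\X_I}\le2C_I\N$.
\item[(2)] There is at most one mild solution in $\X_I$.
\item[(3)] If $\delta>0$, $F=0$ and $\mu\in\R$, the solution exists on every compact interval.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 2.9 and 2.10]{GS2}. For small data, (1) gives a global solution if $\delta=0$, and a solution on any prescribed $[0,T]$ otherwise. It lies in the ball of radius $2\ve_0$ when smallness is normalized as $C_I\N\le\ve_0$, as in the proofs given there. For $\delta>0$, (1) gives a local solution for arbitrary data. This includes the case $a<0$, $p=p_c$; local solutions of the boundary equation for still larger $p$ are constructed in \cite{GS3}.

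\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{S:prep} lists the classical facts we use, and Section \ref{S:duh} proves Theorem \ref{T:U}. Sections \ref{S:bdry} and \ref{S:main} prove Theorem \ref{T:main}. Theorem \ref{T:well} is proved in Section \ref{S:well}.

\section{Preparatory material}\label{S:prep}

The Hankel transform
\[
\mathcal Hf(\la)=\hat f(\la)=\int_0^\infty G(z\la)f(z)\,z^adz
\]
extends to a unitary involution of $L^2(\R^+,z^adz)$, and hence of $L^2_a$, see \cite[Lemma 2.7 and Section 4]{BS}. By Bessel's equation, $z\mapsto G(z\la)$ is an eigenfunction of $\B$ with eigenvalue $-\la^2$, and it satisfies the zero Neumann condition. The Neumann group is
\begin{equation}\label{group}
\mathbb S_a(t)=\mathcal H\,P_\la(t)\,\mathcal H,\qquad P_\la(t)=e^{-it\la^2}S(t).
\end{equation}
It is unitary and strongly continuous on $L^2_a$.

The asymptotic expansion of $J_\nu$ \cite[\S7.21]{Wa} gives $|G(w)|\le C(1+|w|^\kappa)e^{|\Im w|}$ on $\C$. In particular,
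\begin{equation}\label{m}
G(w)=(1+|w|^\kappa)\,m(w)\quad(w\in\R),\qquad\text{with $m$ bounded and continuous.}
\end{equation}
Since $2z\zeta\le z^2+\zeta^2$, the same bound gives, for $t\neq0$ with $\Im t\le0$,
\begin{equation}\label{Sbound}
|S_a(z,\zeta,t)|\le C\Big(|t|^{-\frac{a+1}2}+(z\zeta)^\kappa|t|^{-\frac{a_++1}2}\Big).
\end{equation}
Weber's second exponential integral \cite[\S13.31]{Wa} reads
\begin{equation}\label{weber}
\int_0^\infty e^{-it\la^2}G(z\la)G(\zeta\la)\,\la^ad\la=S_a(z,\zeta,t),\qquad\Im t<0 .
\end{equation}

Finally, we use the dispersive estimate \cite{Ca} and the Hardy--Littlewood--Sobolev inequality on $\R$ \cite[Chapter V]{St}. For $r\ge2$ and $2<\rho<\infty$,
\begin{equation}\label{classical}
\|S(t)f\|_{L^r_x}\le C|t|^{-d(\frac12-\frac1r)}\|f\|_{L^{r'}_x},\qquad
\big\||\cdot|^{-2/\rho}*\varphi\big\|_{L^\rho(\R)}\le C\|\varphi\|_{L^{\rho'}(\R)} .
\end{equation}

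\section{The Cauchy problem with nonzero Neumann condition}\label{S:duh}

\begin{proof}[Proof of Theorem \ref{T:U}]
Since $z^a\ell'=1$ near $0$, Green's identity gives $\widehat{\B\ell}=-\la^2\hat\ell-G(0)$. Hence \eqref{F1} becomes
\[
\hat F_1=\hat F-iG(0)\Phi-\hat\ell\,(\p_t-i\Delta_x+i\la^2)\Phi .
\]
In Duhamel's formula for $\hat U_1$, the last term integrates to $-\hat\ell\,[\Phi(t)-P_\la(t)\Phi(0)]$. All terms containing $\ell$ therefore cancel in $\hat U=\hat\ell\Phi+\hat U_1$, and
\begin{equation}\label{hat}
\hat U(\la,t)=P_\la(t)\hat u_0(\la)+\int_0^tP_\la(t-s)\big[\hat F(\la,s)-iG(0)\Phi(s)\big]ds .
\end{equation}
Multiply \eqref{hat} by $e^{-\ve\la^2}$ and apply $\mathcal H$. By Fubini's theorem and \eqref{weber}, the right-hand side becomes the sum of the three integrals in the statement, with the time argument of $S_a$ shifted by $-i\ve$. Let $\ve\to0^+$, with $t\ne0$ fixed. The left-hand side tends to $U(t)$ in $L^2_a$. The right-hand side converges in $L^2_x$, for each $z$, by dominated convergence, because both powers of $|t|$ in \eqref{Sbound} are locally integrable.
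\end{proof}

\section{Boundary Strichartz estimates}\label{S:bdry}

In this section $\alpha\in\{a,a_+\}$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_x$.

\begin{lemma}\label{L:A}
Let $K$ be measurable, with $|K(t,s)|\le M|t-s|^{-\frac{\alpha+1}2}$, and set
\[
A[K]g(t)=\int_\R K(t,s)\,S(t-s)g(s)\,ds .
\]
Then $\|A[K]g\|_{Y_\alpha}\le CM\|g\|_{Y'_\alpha}$. If the kernels $K_n$ obey the same bound and converge to $K$ for $t\ne s$, then $A[K_n]g\to A[K]g$ in $Y_\alpha$.
\end{lemma}

\begin{proof}
By \eqref{adm} and the first inequality in \eqref{classical}, the $L^r_x$ norm of the integrand is at most $CM|t-s|^{-2/q_\alpha}\|g(s)\|_{L^{r'}_x}$. By the second inequality, the integral in $s$ of this majorant has $L^{q_\alpha}_t$ norm at most $CM\|g\|_{Y'_\alpha}$. The last assertion follows by dominated convergence, first in $s$ and then in $t$.
\end{proof}

For $g\in L^1_tL^2_x\cap Y'_\alpha$ and $f\in L^1(\la^\alpha d\la;L^2_x)\cap L^2_\alpha$, define
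\[
Rg(\la)=\int_\R P_\la(-s)g(s)\,ds,\qquad E_\alpha f(t)=\int_0^\infty P_\la(t)f(\la)\,\la^\alpha d\la .
\]

\begin{lemma}\label{L:E}
We have $\|Rg\|_{L^2_\alpha}\le C\|g\|_{Y'_\alpha}$ and $\|E_\alpha f\|_{Y_\alpha}\le C\|f\|_{L^2_\alpha}$. In particular, $E_\alpha$ extends to a bounded operator from $L^2_\alpha$ to $Y_\alpha$.
\end{lemma}

\begin{proof}
For $\ve>0$, expanding the square gives
\[
\int_0^\infty e^{-\ve\la^2}\|Rg(\la)\|^2_{L^2_x}\,\la^\alpha d\la=\int_\R\big\langle A[K_\ve]g(t),g(t)\big\rangle\,dt,
\]
where
\[
K_\ve(t,s)=\int_0^\infty e^{-(\ve+i(t-s))\la^2}\la^\alpha d\la=\tfrac12\,\Gamma\big(\tfrac{\alpha+1}2\big)\,\big(\ve+i(t-s)\big)^{-\frac{\alpha+1}2}.
\]
By Lemma \ref{L:A} and H\"older's inequality, the right-hand side is at most $C\|g\|^2_{Y'_\alpha}$, uniformly in $\ve$. Letting $\ve\to0^+$ proves the first estimate. The second is its dual, since $\int_\R\langle E_\alpha f,g\rangle\,dt=\int_0^\infty\langle f,Rg\rangle\,\la^\alpha d\la$.
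\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Let $\chi(t,s)$ equal $1$ if $0<s<t$, $-1$ if $t<s<0$, and $0$ otherwise. Thus $\int_0^t(\cdots)\,ds=\int_\R\chi(t,s)(\cdots)\,ds$.

\medskip
\noindent\emph{Step 1: the mass.}
By \eqref{hat},
\[
U(t)=\mathbb S_a(t)\Big[u_0+\int_0^t\mathbb S_a(-s)F(s)\,ds-iG(0)\,\mathcal HR\big(\chi(t,\cdot)\Phi\big)\Big].
\]
Unitarity and Lemma \ref{L:E}, with $\alpha=a$, give \eqref{main1}. They also give continuity in $t$, since $t\mapsto\chi(t,\cdot)\Phi$ is continuous into $Y'_a$.

\medskip
For the remaining assertions we show that each of the three terms in Theorem \ref{T:U} has the form $V+z^\kappa W$, with $V\in C^b_zY_a$, $W\in C^b_zY_{a_+}$ and
\begin{equation}\label{VW}
\begin{aligned}
\sup_{z\ge0}\|V(z)\|_{Y_a}&\le C\big[\|u_0\|_{L^2_a}+\|F\|_{L^1_{a,z}Y'_a}+\|\Phi\|_{Y'_a}\big],\\
\sup_{z\ge0}\|W(z)\|_{Y_{a_+}}&\le C\big[\|u_0\|_{L^2_a}+\|z^\kappa F\|_{L^1_{a,z}Y'_{a_+}}\big].
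\end{aligned}
\end{equation}
Since $k$ is continuous and $k^{-1}=\max\{1,z^\kappa\}$, this implies \eqref{main2} and the continuity in $z$.

\medskip
\noindent\emph{Step 2: the initial datum.}
For $u_0\in L^2_a$, set
\[
V(z)=E_a\big(m(z\la)\,\hat u_0\big),\qquad W(z)=E_{a_+}\big(m(z\la)\,\la^{-\kappa}\hat u_0\big).
\]
Since $a_+=a+2\kappa$, we have $\|\la^{-\kappa}\hat u_0\|_{L^2_{a_+}}=\|\hat u_0\|_{L^2_a}=\|u_0\|_{L^2_a}$. As $m$ is bounded and continuous, the two arguments above are bounded continuous functions of $z\ge0$, with values in $L^2_a$ and $L^2_{a_+}$ respectively. Lemma \ref{L:E} therefore gives \eqref{VW} and the continuity of $V$ and $W$.

If $\hat u_0$ vanishes for large $\la$, then \eqref{group}, \eqref{m} and $\la^\kappa\la^a=\la^{-\kappa}\la^{a_+}$ give
\[
\mathbb S_a(t)u_0(z)=\int_0^\infty G(z\la)P_\la(t)\hat u_0(\la)\,\la^ad\la=V(z,t)+z^\kappa W(z,t).
\]
Such data are dense in $L^2_a$, and both sides depend continuously on $u_0$. Hence $\mathbb T^\star_a(u_0)=V+z^\kappa W$ almost everywhere, for every $u_0$.

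\medskip
\noindent\emph{Step 3: the source and the Neumann datum.}
By \eqref{Sa} and \eqref{m},
\[
\chi(t,s)\,S_a(z,\zeta,t-s)=K_{z,\zeta}(t,s)+(z\zeta)^\kappa\widetilde K_{z,\zeta}(t,s),
\]
where $K_{z,\zeta}$ is the left-hand side with $m$ in place of $G$, and $\widetilde K_{z,\zeta}=|2(t-s)|^{-\kappa}K_{z,\zeta}$. These kernels are continuous in $z$ for $t\ne s$. They satisfy the hypothesis of Lemma \ref{L:A} with $\alpha=a$ and $\alpha=a_+$ respectively, uniformly in $z,\zeta\ge0$. Now $\mathbb D_a(F)=V+z^\kappa W$, with
\[
V(z)=\int_0^\infty A[K_{z,\zeta}]F(\zeta)\,\zeta^ad\zeta,\qquad
W(z)=\int_0^\infty A[\widetilde K_{z,\zeta}]F(\zeta)\,\zeta^{\kappa+a}d\zeta .
\]
Lemma \ref{L:A} and Minkowski's inequality give \eqref{VW}. The last assertion of the lemma and dominated convergence in $\zeta$ give the continuity in $z$.

Finally, the kernel $\chi(t,s)S_a(z,0,t-s)$ of $\Theta^\star_a$ is continuous in $z$ and bounded by $C|t-s|^{-\frac{a+1}2}$. Lemma \ref{L:A} applies with $\alpha=a$, and we take $V=\Theta^\star_a(\Phi)$ and $W=0$. This completes the proof. \qed

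\section{Well-posedness}\label{S:well}

\begin{lemma}\label{L:mass}
Let $F=0$, $u_0\in L^2_a$ and $\Phi\in Y'_a$. Then the trace $u=U|_{z=0}$ of the linear solution belongs to $Y_a$, and
\[
\|U(t)\|^2_{L^2_a}=\|u_0\|^2_{L^2_a}+2\Im\int_0^t\!\!\int_{\Rd}\bar u\,\Phi\,dx\,ds .
\]
\end{lemma}

\begin{proof}
By Steps 2 and 3, $u=G(0)E_a\hat u_0+\Theta^\star_a(\Phi)|_{z=0}$ lies in $Y_a$ and depends continuously on the data. We may thus assume that the data are Schwartz. By \eqref{hat},
\[
\frac d{dt}\|\hat U(\la,t)\|^2_{L^2_x}=2G(0)\Im\int_{\Rd}\overline{\hat U(\la,t)}\,\Phi(t)\,dx .
\]
Integrate in time and against $e^{-\ve\la^2}\la^ad\la$. By \eqref{hat} and \eqref{weber}, we obtain the stated identity with the weight $e^{-\ve\la^2}$ in the two norms and with $u$ replaced by
\[
u_\ve(t)=G(0)E_a\big(e^{-\ve\la^2}\hat u_0\big)(t)-i\int_0^tS_a(0,0,t-s-i\ve)\,S(t-s)\Phi(s)\,ds .
\]
Lemmas \ref{L:A} and \ref{L:E} show that $u_\ve\to u$ in $Y_a$ as $\ve\to0^+$.
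\end{proof}

\begin{proof}[Proof of Theorem \ref{T:well}]
Let $J\subset I$ be an interval, and write $\|u\|_J=\|u\|_{L^q_JL^r_x}$ and $f(u)=-\mu|u|^{p-1}u$. Theorem \ref{T:main} and H\"older's inequality in time give, for the linear solution and a suitable $C_0$,
\begin{equation}\label{linX}
\|U\|_{\X_J}\le C_J\big[\N+\|\Phi\|_{Y'_a}\big].
\end{equation}
We have $r'=r/p$ and $|f(u)-f(v)|\le p|\mu|(|u|+|v|)^{p-1}|u-v|$. H\"older's inequality then gives
\begin{equation}\label{f}
\big\|\mathbf 1_J\,(f(u)-f(v))\big\|_{Y'_a}\le p|\mu|\,|J|^\delta\big(\|u\|_J+\|v\|_J\big)^{p-1}\|u-v\|_J .
\end{equation}

(1) For $U\in\X_I$ with trace $u$, let $\Lambda U$ be the linear solution with data $u_0$, $F$ and $\mathbf 1_If(u)$. Since $k(0)=1$, we have $\|u\|_I\le\|U\|_{\X_I}$. By \eqref{linX} and \eqref{f}, $\|\Lambda0\|_{\X_I}\le C_I\N$, and on the ball of radius $2C_I\N$ the map $\Lambda$ has Lipschitz constant at most
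\[
p|\mu|\,|I|^\delta C_I(4C_I\N)^{p-1}.
\]
This is at most $\frac12$ if $c$ is small. Then $\Lambda$ is a contraction of that ball into itself.

(2) Suppose that the traces $u,v$ of two solutions agree on $[0,t_0]$, where $t_0\ge0$, and let $J=[t_0,t_0+\eta]\subset I$. On $J$ the difference of the solutions is $\Theta^\star_a(\mathbf 1_J(f(u)-f(v)))$. Hence
\[
\|u-v\|_J\le p|\mu|\,\eta^\delta C_J\big(\|u\|_J+\|v\|_J\big)^{p-1}\|u-v\|_J .
\]
The coefficient on the right tends to $0$ with $\eta$, because $q<\infty$. So $u=v$ on $J$ for small $\eta$. Negative times are treated in the same way. It follows that $u=v$ on $I$, and then the solutions coincide.

(3) By (1), the solution exists on an interval $[-T,T]$, with $T$ depending on $u_0$ only through $\|u_0\|_{L^2_a}$. Since $\bar uf(u)$ is real, Lemma \ref{L:mass} shows that this norm is conserved. By \eqref{hat}, and by density for general data, the linear solution restarted at any time from its own value is the same solution. The two traces then agree as well, by continuity in $z$. Local solutions on adjacent intervals of length $T$ can therefore be joined, and finitely many of them cover any compact interval.
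\end{proof}

\end{document}
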